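\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short proof of global well-posedness and scattering for the defocusing, mass-critical NLS when $d = 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract:} We give a short proof of Dodson's theorem that every $L^{2}(\R)$ solution of the defocusing quintic Schr{\"o}dinger equation is global and scatters. A continuity argument at one frequency scale shows that a solution which starts at low frequencies stays there. All error terms are estimated in $L_{t}^{1} L_{x}^{2}$. The proof quotes only the Strichartz estimates and the local theory.

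\section{Introduction}

We study complex valued solutions on the line of
\begin{equation}\label{nls}
\aligned
i \partial_{t} u + \partial_{x}^{2} u &= F(u) = |u|^{4} u, \\
u(0) &= u_{0} \in L^{2}(\R).
\endaligned
\end{equation}
The mass $\| u(t) \|_{L^{2}}^{2}$ is independent of time. For $H^{1}$ solutions so is the energy
\begin{equation}\label{energy}
E(u) = \frac{1}{2} \int |\partial_{x} u|^{2} dx + \frac{1}{6} \int |u|^{6} dx.
\end{equation}
The equation is invariant under time translation, under the time reversal $u \mapsto \bar{u}(-t,x)$, and under the scaling
\begin{equation}\label{scaling}
u_{\lambda}(t,x) = \lambda^{-1/2} u(\lambda^{-2} t, \lambda^{-1} x),
\end{equation}
which leaves the mass unchanged.

\begin{definition}
A solution on an interval $I$ is a function $u$ that belongs to $C_{t}^{0} L_{x}^{2} \cap L_{t,x}^{6}(J \times \R)$ for each compact $J \subset I$ and satisfies
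\begin{equation}\label{duhamel}
u(t) = e^{i(t - s) \Delta} u(s) - i \int_{s}^{t} e^{i(t - \tau) \Delta} F(u(\tau)) d\tau, \qquad s, t \in I.
\end{equation}
\end{definition}

\begin{definition}
A solution on $\R$ scatters if $e^{-it \Delta} u(t)$ has limits in $L^{2}(\R)$ as $t \rightarrow +\infty$ and as $t \rightarrow -\infty$.
\end{definition}

\noindent The local theory is due to Cazenave and Weissler.

\begin{theorem}\label{local}
Each $u_{0} \in L^{2}(\R)$ is the initial value of a unique maximal solution $u$. Its lifespan $I$ is open, and the following hold.

1. $\| u(t) \|_{L^{2}} = \| u_{0} \|_{L^{2}}$ for $t \in I$.

2. If $\sup I < \infty$, then $\| u \|_{L_{t,x}^{6}([0, \sup I) \times \R)} = \infty$.

3. For each compact $J \subset I$, the solution depends continuously on $u_{0}$ in $C_{t}^{0} L_{x}^{2} \cap L_{t,x}^{6}(J \times \R)$.
\end{theorem}

\noindent \emph{Proof:} See \cite{CW1}, \cite{CW2}. $\Box$\vspace{5mm}

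\noindent Below the energy space, the I-method of \cite{CKSTT1} gave global well-posedness in $H^{s}(\R)$ for $s > \frac{4}{9}$ in \cite{Tz}. Together with a Morawetz estimate for the smoothed solution, it gave $s > \frac{1}{3}$ in \cite{DPST}. Dodson settled the defocusing mass-critical problem in $L^{2}(\R^{d})$ for $d \geq 3$ in \cite{D3}, for $d = 2$ in \cite{D2}, and for $d = 1$ in \cite{D1}. Our purpose is to give a simpler proof of the last of these results.

\begin{theorem}[Dodson]\label{main}
The problem $(\ref{nls})$ is globally well-posed in $L^{2}(\R)$. Every maximal solution lies in $L_{t,x}^{6}(\R \times \R)$ and scatters.
\end{theorem}

\noindent The proof in \cite{D1} starts from the minimal mass blowup solution of \cite{TVZ}. It establishes a long time Strichartz estimate by induction on frequency, in $U_{\Delta}^{2}$ spaces that follow the scale $N(t)$ and the frequency center $\xi(t)$ of that solution. It then excludes two blowup scenarios by separate arguments. The proof below has no compactness argument, no atomic spaces, no sums over dyadic frequencies, and no blowup scenarios.\vspace{5mm}

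\noindent The closest earlier work is Wang's recent proof \cite{W} of the theorem for the cubic equation when $d = 2$. Wang also avoids compactness. He controls the energy of the low frequencies and the mass of the high frequencies with the help of bilinear virial identities, and obtains scattering from the pseudoconformal symmetry. Our overall plan is the same. The contribution of this paper is theorem $\ref{key}$, which uses features of one dimension to bound every error term at once, in $L_{t}^{1} L_{x}^{2}$.\vspace{5mm}

\noindent \textbf{Outline of the Proof.} Concentration at low frequencies will be measured by
\begin{equation}\label{sigma}
\sigma(f) = \| \min(1, |\xi|) \hat{f}(\xi) \|_{L^{2}(\R)},
\end{equation}
where the Fourier transform is unitary. Scaling makes $\sigma(u_{0})$ as small as we like. Let $v$ be a fixed low frequency truncation of $u$, and suppose that
\begin{equation}\label{outline}
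\sup_{0 \leq t \leq T} \sigma(u(t)) + \int_{0}^{T} \int (\partial_{x} |v|^{2})^{2} dx dt \leq \epsilon.
\end{equation}
The integral in $(\ref{outline})$ controls both $\| v \|_{L_{t}^{6} L_{x}^{\infty}}^{6}$ and the commutator of a frequency cutoff with the potential $|v|^{4}$. In $\S 3$ we deduce that, up to errors of size $\epsilon^{3/2}$ in $L_{t}^{1} L_{x}^{2}$, $v$ solves the nonlinear equation and $u - v$ solves the free equation. In $\S 4$ the energy and interaction Morawetz identities for $v$ improve the right side of $(\ref{outline})$ to $C(\sigma(u_{0}) + \epsilon^{5/4})$. This gives global existence for all $L^{2}$ data, and in $\S 5$ scattering follows.\vspace{5mm}

\noindent \textbf{Remark:} The individual tools are known. Interaction Morawetz estimates were introduced in \cite{CKSTT2}, and the one dimensional identity is from \cite{CGT} and \cite{PV}. It was applied to a low frequency truncation of an $L^{2}$ solution in \cite{D1}, and theorem $\ref{key}$ takes the place of the long time Strichartz estimate there. Lemma $\ref{bilinear}$ is a first order version of the bilinear virial identities of \cite{PV}; see \cite{D2} and \cite{IT} for their use in long time bootstrap arguments. The shrinking cutoffs in $\S 3$ are a frequency space version of an iteration from elliptic regularity theory \cite{GG}. An absorption between nearby cutoffs, combined with a subdivision of time as in lemma $\ref{additive}$, also appears in \cite{W}. That global existence in $L^{2}$ implies scattering is shown in \cite{BC}; see also \cite{T}.

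\section{Linear and bilinear estimates}

In this section and the next, spacetime norms are taken over $J \times \R$, where $J = [0,T]$ and $T < \infty$. No implicit constant depends on $T$. Write
$$L = i \partial_{t} + \partial_{x}^{2}, \qquad \N = L_{t}^{1} L_{x}^{2}(J \times \R).$$
For $z \in C_{t}^{0} L_{x}^{2}$ and $f$ in $\N$ or $L_{t,x}^{6/5}$, the equation $Lz = f$ holds in the sense of distributions if and only if the corresponding Duhamel formula holds. In particular,
\begin{equation}\label{l2growth}
\| z \|_{L_{t}^{\infty} L_{x}^{2}} \leq \| z(0) \|_{L^{2}} + \| Lz \|_{\N}.
\end{equation}

\begin{theorem}[Strichartz estimates]\label{strichartz}
If $z \in C_{t}^{0} L_{x}^{2}$ and $Lz = f_{1} + f_{2}$, then
$$\| z \|_{L_{t}^{\infty} L_{x}^{2}} + \| z \|_{L_{t}^{4} L_{x}^{\infty}} \lesssim \| z(0) \|_{L^{2}} + \| f_{1} \|_{\N} + \| f_{2} \|_{L_{t,x}^{6/5}}.$$
\end{theorem}

\noindent \emph{Proof:} See \cite{KT}. $\Box$\vspace{5mm}

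\noindent Thus a solution of $(\ref{nls})$ on $J$ lies in $L_{t}^{4} L_{x}^{\infty}$, and so $F(u) \in \N$. We will use the Strichartz estimate in a form that is linear in the forcing term.

\begin{lemma}\label{additive}
If $z \in C_{t}^{0} L_{x}^{2}$, $Lz \in \N$, $a > 0$, and $\| z \|_{L_{t}^{\infty} L_{x}^{2}} \leq a$, then
$$\| z \|_{L_{t}^{4} L_{x}^{\infty}}^{4} \lesssim a^{3} (a + \| Lz \|_{\N}).$$
\end{lemma}

\noindent \emph{Proof:} Cut $J$ into at most $1 + a^{-1} \| Lz \|_{\N}$ intervals on which the $L_{t}^{1} L_{x}^{2}$ norm of $Lz$ is at most $a$. By theorem $\ref{strichartz}$, each contributes $O(a^{4})$ to the left side. $\Box$\vspace{5mm}

\noindent Suppose $z \in C_{t}^{0} L_{x}^{2}$, $Lz \in \N$, and $\hat{z}(t)$ is supported in a fixed compact set. Then $z$ is absolutely continuous in $t$ with values in every $H^{s}(\R)$. This justifies the differentiations and integrations by parts in lemmas $\ref{bilinear}$ and $\ref{morawetz}$. For such $z$ we have the local mass identity
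\begin{equation}\label{localmass}
\partial_{t} |z|^{2} = -2 \partial_{x} \im(\bar{z} \partial_{x} z) + 2 \im(\bar{z} Lz).
\end{equation}
A real potential makes no contribution to $(\ref{localmass})$. For this reason the next estimate does not depend on the size of $V$.

\begin{lemma}\label{bilinear}
Let $z, w \in C_{t}^{0} L_{x}^{2}$, with $Lz, Lw \in \N$, $\| z \|_{L_{t}^{\infty} L_{x}^{2}} \leq a$, and $\| w \|_{L_{t}^{\infty} L_{x}^{2}} \leq b$. Suppose that $Lw = Vw + g$, where $V$ is real valued and $g \in \N$. Suppose also that for some $r, \kappa > 0$, $\hat{w}(t)$ is supported in $|\xi| \leq r$ and $\hat{z}(t)$ is supported in $|\xi| \geq r + \kappa$. Then
\begin{equation}\label{bil}
\kappa \| zw \|_{L_{t,x}^{2}}^{2} \lesssim a^{2} b^{2} + a b^{2} \| Lz \|_{\N} + a^{2} b \| g \|_{\N}.
\end{equation}
\end{lemma}

\noindent \emph{Proof:} First assume that $\hat{z}(t)$ is supported in $[r + \kappa, R]$ for some $R < \infty$. Let
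$$Q(t) = \iint_{y < x} |z(t,x)|^{2} |w(t,y)|^{2} dx dy, \qquad 0 \leq Q(t) \leq a^{2} b^{2}.$$
Apply $(\ref{localmass})$ to $z$ and to $w$. Since $\im(\bar{w} Lw) = \im(\bar{w} g)$,
$$Q'(t) \geq 2 \int \big[ |w|^{2} \im(\bar{z} \partial_{x} z) - |z|^{2} \im(\bar{w} \partial_{x} w) \big] dx - 2ab^{2} \| Lz(t) \|_{L^{2}} - 2a^{2} b \| g(t) \|_{L^{2}}.$$
The expression in brackets equals $\im(\bar{\psi} \partial_{x} \psi)$, where $\psi = z \bar{w}$. Because $\hat{\psi}$ is supported in $\xi \geq \kappa$,
$$\int \im(\bar{\psi} \partial_{x} \psi) dx = \int \xi |\hat{\psi}|^{2} d\xi \geq \kappa \| z(t) w(t) \|_{L^{2}}^{2}.$$
Integration in time gives $(\ref{bil})$. The reflection $x \mapsto -x$ gives the same bound when $\hat{z}(t)$ is supported in $[-R, -r - \kappa]$.

In general, apply these two bounds to the Fourier projections of $z$ onto the two intervals. The projections commute with $L$ and do not increase $L_{x}^{2}$ norms. Since $w$ is bounded by Bernstein's inequality, we may then let $R \rightarrow \infty$. $\Box$

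\section{Estimates for the Duhamel terms}

From now on $u$ is a solution with $\| u_{0} \|_{L^{2}} \leq m$, and implicit constants may depend on $m$. They do not otherwise depend on $u$, and they do not depend on $T$, $\epsilon$, or $k$.\vspace{5mm}

\noindent \textbf{Frequency cutoffs.} Fix a smooth $\theta : \R \rightarrow [0,1]$ with $\theta = 1$ on $(-\infty, 1]$ and $\theta = 0$ on $[2, \infty)$. For each integer $k \geq 0$, let $P_{k}$ be the Fourier multiplier with symbol
$$\phi_{k}(\xi) = \theta \Big( \frac{|\xi| - 1}{\delta_{k}} \Big), \qquad \delta_{k} = 16^{1 - k}.$$
This symbol equals $1$ for $|\xi| \leq 1 + \delta_{k}$ and vanishes for $|\xi| \geq 1 + 2 \delta_{k}$. So the cutoffs shrink to $[-1,1]$, and $P_{0} P_{k} = P_{k}$ for $k \geq 1$. Set
$$\ell_{k} = P_{k} u, \qquad h_{k} = u - \ell_{k}, \qquad v = \ell_{0}, \qquad \rho = |v|^{2}, \qquad V = |v|^{4}.$$
Then $\hat{v}$ is supported in $|\xi| \leq 33$, and every $\hat{h}_{k}$ is supported in $|\xi| \geq 1$. By Plancherel's theorem, at each time $\| \ell_{k} \|_{L^{2}} \leq m$ and
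\begin{equation}\label{compare}
\| h_{k} \|_{L^{2}} \leq \sigma(u), \qquad \| \partial_{x} v \|_{L^{2}} \leq 33 \sigma(u), \qquad \sigma(u) \leq \| \partial_{x} v \|_{L^{2}} + \| h_{0} \|_{L^{2}}.
\end{equation}
The quantity to be controlled is
\begin{equation}\label{X}
X(T) = \sup_{0 \leq t \leq T} \sigma(u(t)) + D(T), \qquad D(T) = \int_{0}^{T} \int (\partial_{x} \rho)^{2} dx dt.
\end{equation}

\begin{lemma}\label{density}
For all $k \geq 0$,
\begin{equation}\label{dens}
\| v \|_{L_{t}^{6} L_{x}^{\infty}}^{6} \lesssim D(T), \qquad \| P_{k}(Vv) - V P_{k} v \|_{\N} \lesssim 16^{k} D(T).
\end{equation}
\end{lemma}

\noindent \emph{Proof:} At each time, the fundamental theorem of calculus gives
\begin{equation}\label{ftc}
\| v \|_{L^{\infty}}^{3} = \| \rho^{3/2} \|_{L^{\infty}} \leq \frac{3}{2} \int |v| |\partial_{x} \rho| dx \leq \frac{3m}{2} \| \partial_{x} \rho \|_{L^{2}}.
\end{equation}
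Squaring and integrating in time proves the first bound.

Let $K_{k}$ be the convolution kernel of $P_{k}$. Up to a constant factor, $y K_{k}(y)$ is the inverse Fourier transform of
$$\phi_{k}'(\xi) = \frac{1}{\delta_{k}} \theta' \Big( \frac{\xi - 1}{\delta_{k}} \Big) - \frac{1}{\delta_{k}} \theta' \Big( \frac{-\xi - 1}{\delta_{k}} \Big).$$
Since $\theta' \in C_{0}^{\infty}(\R)$, we get $|y K_{k}(y)| \lesssim (1 + \delta_{k} |y|)^{-2}$, and so $\| y K_{k} \|_{L^{1}} \lesssim 16^{k}$. Now
$$(P_{k}(Vv) - V P_{k} v)(x) = \int K_{k}(y) [V(x - y) - V(x)] v(x - y) dy.$$
By Minkowski's inequality, the identity $\partial_{x} V = 2 \rho \partial_{x} \rho$, and $(\ref{ftc})$, the $L_{x}^{2}$ norm of this function is at most
$$\| y K_{k} \|_{L^{1}} \| \partial_{x} V \|_{L^{2}} \| v \|_{L^{\infty}} \lesssim 16^{k} \| v \|_{L^{\infty}}^{3} \| \partial_{x} \rho \|_{L^{2}} \lesssim 16^{k} \| \partial_{x} \rho \|_{L^{2}}^{2}.$$
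Integrating in time proves the second bound. $\Box$

\begin{theorem}\label{key}
There is $\epsilon_{0}(m) \in (0,1]$ such that if $0 < \epsilon \leq \epsilon_{0}$ and $X(T) \leq \epsilon$, then
\begin{equation}\label{keyest}
\| L h_{0} \|_{\N} + \| Lv - F(v) \|_{\N} \lesssim \epsilon^{3/2}.
\end{equation}
\end{theorem}

\noindent \emph{Proof:} Let $W = |u|^{4} + |v|^{4}$, and define
\begin{equation}\label{alpha}
\alpha = \sup_{k \geq 0} \, 16^{-k} \| W h_{k} \|_{\N}.
\end{equation}
By $(\ref{compare})$, $\| h_{k} \|_{L_{t}^{\infty} L_{x}^{2}} \leq \epsilon$ for every $k$. Also $W \in L_{t}^{1} L_{x}^{\infty}$, because $J$ is compact. Hence $\alpha$ is finite. We will show that $\alpha \lesssim \epsilon^{3/2}$.\vspace{3mm}

\noindent \emph{Step 1: The equations for $\ell_{k}$ and $h_{k}$.} Write $F(u) = Vv + G$, where $G = F(u) - F(v)$. Since $|G| \lesssim W |h_{0}|$,
\begin{equation}\label{G}
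\| G \|_{\N} \lesssim \alpha.
\end{equation}
Let $k \geq 1$. Then $P_{k} v = \ell_{k}$, so applying $P_{k}$ to $(\ref{nls})$ gives
\begin{equation}\label{loweq}
L \ell_{k} = V \ell_{k} + g_{k}, \qquad g_{k} = P_{k}(Vv) - V P_{k} v + P_{k} G.
\end{equation}
Subtract this from $Lu = Vv + G$. Since $v - \ell_{k} = h_{k} - h_{0}$,
$$L h_{k} = V(h_{k} - h_{0}) + G - g_{k}.$$
By $(\ref{dens})$, $(\ref{alpha})$, $(\ref{G})$, and $V \leq W$, we obtain
\begin{equation}\label{sources}
\| g_{k} \|_{\N} \lesssim 16^{k} (\epsilon + \alpha), \qquad \| L h_{k} \|_{\N} \lesssim 16^{k} (\epsilon + \alpha).
\end{equation}
The second bound holds for $k = 0$ as well, because $h_{0} = (1 - P_{0}) h_{1}$.\vspace{3mm}

\noindent \emph{Step 2: Strichartz and bilinear bounds.} Let $k \geq 0$. Lemma $\ref{additive}$ and $(\ref{sources})$ give
\begin{equation}\label{str}
\| h_{k} \|_{L_{t}^{4} L_{x}^{\infty}}^{4} \lesssim 16^{k} \epsilon^{3} (\epsilon + \alpha).
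\end{equation}
By $(\ref{loweq})$, lemma $\ref{bilinear}$ applies with $z = h_{k}$, $w = \ell_{k + 1}$, $g = g_{k + 1}$, $a = \epsilon$, $b = m$, and
$$r = 1 + 2 \delta_{k + 1}, \qquad \kappa = \delta_{k} - 2 \delta_{k + 1} = 14 \cdot 16^{-k}.$$
With $(\ref{sources})$, it gives
\begin{equation}\label{hl}
\| h_{k} \ell_{k + 1} \|_{L_{t,x}^{2}} \lesssim 16^{k} \epsilon^{1/2} (\epsilon + \alpha)^{1/2}.
\end{equation}

\noindent \emph{Step 3: The bound for $\alpha$.} At each point, either $|v| \leq 2 |\ell_{k + 1}|$, or $|v| \leq 2 |v - \ell_{k + 1}| = 2 |h_{k + 1} - h_{0}|$. Since $u = v + h_{0}$, in both cases
$$W \lesssim |\ell_{k + 1}| |v|^{3} + |h_{0}|^{4} + |h_{k + 1}|^{4}.$$
By H{\"o}lder's inequality, followed by $(\ref{dens})$, $(\ref{str})$, and $(\ref{hl})$,
$$\aligned
\| W h_{k} \|_{\N} &\lesssim \| h_{k} \ell_{k + 1} \|_{L_{t,x}^{2}} \| v \|_{L_{t}^{6} L_{x}^{\infty}}^{3} + \| h_{k} \|_{L_{t}^{\infty} L_{x}^{2}} \big( \| h_{0} \|_{L_{t}^{4} L_{x}^{\infty}}^{4} + \| h_{k + 1} \|_{L_{t}^{4} L_{x}^{\infty}}^{4} \big) \\
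&\lesssim 16^{k} \big[ \epsilon (\epsilon + \alpha)^{1/2} + \epsilon^{4} (\epsilon + \alpha) \big].
\endaligned$$
Divide by $16^{k}$ and take the supremum over $k$. For some $C = C(m)$,
$$\alpha \leq C (\epsilon^{3/2} + \epsilon \alpha^{1/2} + \epsilon^{4} \alpha) \leq C \epsilon^{3/2} + C^{2} \epsilon^{2} + \Big( \frac{1}{4} + C \epsilon^{4} \Big) \alpha.$$
Choose $\epsilon_{0}$ so that $C \epsilon_{0}^{4} \leq \frac{1}{4}$. As $\alpha$ is finite, it follows that $\alpha \lesssim \epsilon^{3/2}$.\vspace{3mm}

\noindent \emph{Step 4: Conclusion.} The function $\ell_{1}$ has Fourier support in $|\xi| \leq 3$. Hence $F(\ell_{1})$ has Fourier support in $|\xi| \leq 15$, where $\phi_{0} = 1$. Therefore
$$L h_{0} = (1 - P_{0})(F(u) - F(\ell_{1})).$$
We have $|F(u) - F(\ell_{1})| \lesssim W |h_{1}| + |h_{1}|^{5}$, so by $(\ref{str})$,
$$\| L h_{0} \|_{\N} \lesssim \alpha + \epsilon \| h_{1} \|_{L_{t}^{4} L_{x}^{\infty}}^{4} \lesssim \epsilon^{3/2}.$$
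Finally, $Lv - F(v) = G - L h_{0}$, and $G$ is bounded by $(\ref{G})$. $\Box$\vspace{5mm}

\noindent \textbf{Remark:} The bilinear estimate needs a gap between the two Fourier supports, so the bound for $h_{k}$ must involve the slightly larger tail $h_{k + 1}$. Dyadic cutoffs would eventually reach the frequencies where the mass of $u$ lies. The cutoffs $P_{k}$ never pass $|\xi| = 1$, so each step gains $\epsilon^{4}$ and loses only a fixed constant.

\section{The case when $\sigma(u_{0})$ is small}

In this section we prove

\begin{theorem}\label{small}
For every $m > 0$ there is $\eta(m) > 0$ with the following property. If $\| u_{0} \|_{L^{2}} \leq m$ and $\sigma(u_{0}) \leq \eta$, then the solution of $(\ref{nls})$ exists on $[0, \infty)$, and $X(T) \lesssim \sigma(u_{0})$ for all $T \geq 0$.
\end{theorem}

\noindent We need the energy and interaction Morawetz estimates for $v$, with a forcing term. The defocusing sign is used only in this section.

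\begin{lemma}\label{morawetz}
Let $u$ be a solution on $J = [0,T]$, and let $e = Lv - F(v)$. Then
\begin{equation}\label{en}
\| \partial_{x} v \|_{L_{t}^{\infty} L_{x}^{2}}^{2} \lesssim \| \partial_{x} v(0) \|_{L^{2}}^{2} + \| \partial_{x} v \|_{L_{t}^{\infty} L_{x}^{2}} \| e \|_{\N},
\end{equation}
\begin{equation}\label{mor}
D(T) \lesssim \| \partial_{x} v \|_{L_{t}^{\infty} L_{x}^{2}} + \| e \|_{\N}.
\end{equation}
\end{lemma}

\noindent \emph{Proof:} Both $v$ and $e = P_{0} F(u) - F(v)$ have Fourier support in $|\xi| \leq 165$. Thus at each time,
\begin{equation}\label{bernstein}
\| \partial_{x}^{2} v \|_{L^{2}} \lesssim \| \partial_{x} v \|_{L^{2}} \lesssim 1, \qquad \| \partial_{x} e \|_{L^{2}} \lesssim \| e \|_{L^{2}}.
\end{equation}
Also $\| v \|_{L^{\infty}}^{2} \leq 2m \| \partial_{x} v \|_{L^{2}}$, which implies $E(v) \sim \| \partial_{x} v \|_{L^{2}}^{2}$ and $\| F(v) \|_{L^{2}} \lesssim \| \partial_{x} v \|_{L^{2}}$. Let $H = -\partial_{x}^{2} v + F(v)$, so that $\partial_{t} v = -i(H + e)$. Then
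$$\frac{d}{dt} E(v) = \re \int \bar{H} \partial_{t} v \, dx = \im \int \bar{H} e \, dx = O(\| \partial_{x} v \|_{L^{2}} \| e \|_{L^{2}}).$$
Integrating in time proves $(\ref{en})$.

Next let $p = \im(\bar{v} \partial_{x} v)$. The equation $Lv = F(v) + e$ gives
$$\aligned
\partial_{t} \rho &= -2 \partial_{x} p + q_{1}, & q_{1} &= 2 \im(\bar{v} e), \\
\partial_{t} p &= -\partial_{x} \Big( 2 |\partial_{x} v|^{2} - \frac{1}{2} \partial_{x}^{2} \rho + \frac{2}{3} \rho^{3} \Big) + q_{2}, \qquad & q_{2} &= \re(\bar{e} \partial_{x} v - \bar{v} \partial_{x} e).
\endaligned$$
By $(\ref{bernstein})$, $\| \rho \|_{L^{1}} + \| p \|_{L^{1}} \lesssim 1$ and $\| q_{1} \|_{L^{1}} + \| q_{2} \|_{L^{1}} \lesssim \| e \|_{L^{2}}$. Following \cite{CGT} and \cite{PV}, take the action
$$M(t) = \iint_{y < x} \rho(t,y) p(t,x) dx dy, \qquad |M(t)| \leq m^{3} \| \partial_{x} v(t) \|_{L^{2}}.$$
Using $\rho |\partial_{x} v|^{2} = p^{2} + \frac{1}{4} (\partial_{x} \rho)^{2}$ and integrating by parts,
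$$\aligned
M'(t) &= \int \Big( 2 \rho |\partial_{x} v|^{2} - 2 p^{2} - \frac{1}{2} \rho \partial_{x}^{2} \rho + \frac{2}{3} \rho^{4} \Big) dx + O(\| e(t) \|_{L^{2}}) \\
&= \int \Big( (\partial_{x} \rho)^{2} + \frac{2}{3} \rho^{4} \Big) dx + O(\| e(t) \|_{L^{2}}).
\endaligned$$
Integrating in time proves $(\ref{mor})$. $\Box$\vspace{5mm}

\noindent \emph{Proof of theorem $\ref{small}$:} Let $\sigma_{0} = \sigma(u_{0})$. We may assume $\sigma_{0} > 0$, since otherwise $u = 0$. Let $I$ be the maximal lifespan. The function $X$ is continuous on $[0, \sup I)$, and $X(0) = \sigma_{0}$.

Suppose that $\epsilon = X(T) \leq \epsilon_{0}$. Insert $(\ref{keyest})$ into $(\ref{l2growth})$, $(\ref{en})$, and $(\ref{mor})$, in this order, and use $(\ref{compare})$. This gives
$$\| h_{0} \|_{L_{t}^{\infty} L_{x}^{2}} \lesssim \sigma_{0} + \epsilon^{3/2}, \qquad \| \partial_{x} v \|_{L_{t}^{\infty} L_{x}^{2}} \lesssim \sigma_{0} + \epsilon^{5/4}, \qquad D(T) \lesssim \sigma_{0} + \epsilon^{5/4}.$$
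By the last inequality in $(\ref{compare})$, there is $C_{1}(m) \geq 1$ such that
\begin{equation}\label{boot}
X(T) \leq \epsilon_{0} \quad \Longrightarrow \quad X(T) \leq C_{1} \big( \sigma_{0} + X(T)^{5/4} \big).
\end{equation}
Choose $\eta$ so that $3 C_{1} \eta \leq \epsilon_{0}$ and $C_{1} (3 C_{1} \eta)^{1/4} \leq \frac{1}{3}$. Then $X(T) \leq 3 C_{1} \sigma_{0}$ implies $X(T) \leq 2 C_{1} \sigma_{0}$. By continuity, $X(T) \leq 2 C_{1} \sigma_{0}$ for all $0 \leq T < \sup I$.

For these $T$, theorem $\ref{key}$ and lemma $\ref{additive}$ give $\| h_{0} \|_{L_{t}^{4} L_{x}^{\infty}} \lesssim 1$. Also $\| v \|_{L_{t,x}^{\infty}} \lesssim 1$. Therefore
$$\int_{0}^{T} \int |u|^{6} dx dt \leq m^{2} \| u \|_{L_{t}^{4} L_{x}^{\infty}}^{4} \lesssim 1 + T.$$
By theorem $\ref{local}$, $\sup I = \infty$. $\Box$

\section{The case of general $u_{0} \in L^{2}(\R)$}

\noindent \textbf{Global well-posedness.} Take any $u_{0} \in L^{2}(\R)$ and any $m > \| u_{0} \|_{L^{2}}$. The rescaled solution $(\ref{scaling})$ has the same mass as $u$. By dominated convergence,
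$$\sigma(u_{\lambda}(0))^{2} = \int \min(1, \lambda^{-2} \xi^{2}) |\hat{u}_{0}(\xi)|^{2} d\xi \rightarrow 0 \qquad \text{as } \lambda \rightarrow \infty.$$
So theorem $\ref{small}$ applies to $u_{\lambda}$ when $\lambda$ is large, and $u$ exists on $[0, \infty)$. By time reversal, $u$ exists on $\R$. Uniqueness and continuous dependence are part of theorem $\ref{local}$.\vspace{5mm}

\noindent \textbf{Scattering.} Let $u$ be a global solution. Its pseudoconformal transform is
\begin{equation}\label{pc}
U(t,x) = t^{-1/2} e^{i x^{2} / 4t} \, \bar{u} \Big( \frac{1}{t}, \frac{x}{t} \Big), \qquad t > 0.
\end{equation}
It is continuous in $t$ with values in $L^{2}(\R)$, and for $0 < t_{1} < t_{2} < \infty$,
\begin{equation}\label{pcnorm}
\int_{t_{1}}^{t_{2}} \int |U|^{6} dx dt = \int_{1/t_{2}}^{1/t_{1}} \int |u|^{6} dx dt.
\end{equation}
The change of variables and the prefactor in $(\ref{pc})$ are smooth for $t > 0$, and the prefactor solves the free equation. So in the sense of distributions, the chain rule gives
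$$LU = t^{-5/2} e^{i x^{2} / 4t} \, \overline{(Lu)} \Big( \frac{1}{t}, \frac{x}{t} \Big) = F(U).$$
Thus $U$ is a solution on $(0, \infty)$. We have just shown that the solution with data $U(1) \in L^{2}(\R)$ at time $1$ is global. By uniqueness it extends $U$, and therefore $U \in L_{t,x}^{6}((0,1] \times \R)$. By $(\ref{pcnorm})$, $u \in L_{t,x}^{6}([1, \infty) \times \R)$. Time reversal handles $(-\infty, -1]$, and $[-1,1]$ is compact, so $u \in L_{t,x}^{6}(\R \times \R)$.

Finally, by $(\ref{duhamel})$ and theorem $\ref{strichartz}$, for $s < t$,
$$\| e^{-it \Delta} u(t) - e^{-is \Delta} u(s) \|_{L^{2}} \lesssim \| F(u) \|_{L_{t,x}^{6/5}([s,t] \times \R)} = \| u \|_{L_{t,x}^{6}([s,t] \times \R)}^{5}.$$
The right side tends to zero as $s, t \rightarrow +\infty$ and as $s, t \rightarrow -\infty$. Hence $u$ scatters, and theorem $\ref{main}$ is proved. $\Box$\vspace{5mm}

\noindent \textbf{Remark:} Theorem $\ref{main}$ is sometimes stated with a bound $\| u \|_{L_{t,x}^{6}(\R \times \R)} \leq A(\| u_{0} \|_{L^{2}})$ for an unspecified function $A$. That formulation is known to be equivalent to global existence for all $L^{2}$ data; see \cite{BV}, \cite{Ke}, and section three of \cite{T}. It therefore follows as well. The equivalence rests on a profile decomposition, and it was not used above.

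\begin{thebibliography}{99}

\bibitem{BV} P. B{\'e}gout and A. Vargas. Mass concentration phenomena for the $L^{2}$-critical nonlinear Schr{\"o}dinger equation. \emph{Trans. Amer. Math. Soc.}, 359:5257--5282, 2007.

\bibitem{BC} P. Blue and J. Colliander. Global well-posedness in Sobolev space implies global existence for weighted $L^{2}$ initial data for $L^{2}$-critical NLS. \emph{Commun. Pure Appl. Anal.}, 5:691--708, 2006.

\bibitem{CW1} T. Cazenave and F. B. Weissler. Some remarks on the nonlinear Schr{\"o}dinger equation in the critical case. In \emph{Lecture Notes in Math.} 1394, pages 18--29. Springer, 1989.

\bibitem{CW2} T. Cazenave and F. B. Weissler. The Cauchy problem for the critical nonlinear Schr{\"o}dinger equation in $H^{s}$. \emph{Nonlinear Anal.}, 14:807--836, 1990.

\bibitem{CGT} J. Colliander, M. Grillakis, and N. Tzirakis. Tensor products and correlation estimates with applications to nonlinear Schr{\"o}dinger equations. \emph{Comm. Pure Appl. Math.}, 62:920--968, 2009.

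\bibitem{CKSTT1} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao. Almost conservation laws and global rough solutions to a nonlinear Schr{\"o}dinger equation. \emph{Math. Res. Lett.}, 9:659--682, 2002.

\bibitem{CKSTT2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao. Global existence and scattering for rough solutions of a nonlinear Schr{\"o}dinger equation on $\R^{3}$. \emph{Comm. Pure Appl. Math.}, 57:987--1014, 2004.

\bibitem{DPST} D. De Silva, N. Pavlovi{\'c}, G. Staffilani, and N. Tzirakis. Global well-posedness and polynomial bounds for the defocusing $L^{2}$-critical nonlinear Schr{\"o}dinger equation in $\R$. \emph{Comm. Partial Differential Equations}, 33:1395--1429, 2008.

\bibitem{D3} B. Dodson. Global well-posedness and scattering for the defocusing, $L^{2}$-critical nonlinear Schr{\"o}dinger equation when $d \geq 3$. \emph{J. Amer. Math. Soc.}, 25:429--463, 2012.

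\bibitem{D1} B. Dodson. Global well-posedness and scattering for the defocusing, $L^{2}$-critical, nonlinear Schr{\"o}dinger equation when $d = 1$. arXiv:1010.0040, 2010; \emph{Amer. J. Math.}, 138:531--569, 2016.

\bibitem{D2} B. Dodson. Global well-posedness and scattering for the defocusing, $L^{2}$-critical, nonlinear Schr{\"o}dinger equation when $d = 2$. \emph{Duke Math. J.}, 165:3435--3516, 2016.

\bibitem{GG} M. Giaquinta and E. Giusti. On the regularity of the minima of variational integrals. \emph{Acta Math.}, 148:31--46, 1982.

\bibitem{IT} M. Ifrim and D. Tataru. Global solutions for 1D cubic defocusing dispersive equations: Part I. \emph{Forum Math. Pi}, 11:e31, 2023.

\bibitem{KT} M. Keel and T. Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.}, 120:955--980, 1998.

\bibitem{Ke} S. Keraani. On the blow up phenomenon of the critical nonlinear Schr{\"o}dinger equation. \emph{J. Funct. Anal.}, 235:171--192, 2006.

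\bibitem{PV} F. Planchon and L. Vega. Bilinear virial identities and applications. \emph{Ann. Sci. {\'E}c. Norm. Sup{\'e}r.}, 42:261--290, 2009.

\bibitem{T} T. Tao. A pseudoconformal compactification of the nonlinear Schr{\"o}dinger equation and applications. \emph{New York J. Math.}, 15:265--282, 2009.

\bibitem{TVZ} T. Tao, M. Visan, and X. Zhang. Minimal-mass blowup solutions of the mass-critical NLS. \emph{Forum Math.}, 20:881--919, 2008.

\bibitem{Tz} N. Tzirakis. The Cauchy problem for the semilinear quintic Schr{\"o}dinger equation in one dimension. \emph{Differential Integral Equations}, 18:947--960, 2005.

\bibitem{W} J. Wang. A new proof of global well-posedness for the mass-critical nonlinear Schr{\"o}dinger equation and its extension to Hamiltonian systems. arXiv:2611.41180, 2026.

\end{thebibliography}

\end{document}
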